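\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Intersection numbers and singularities of normal functions on Kummer covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note shows that, on Kummer covers, a bound on the self-intersection of a Hodge class forces its normal function to be singular. Clemens \cite{C}, extending a formula of Green and Griffiths \cite{GG}, computed the intersection number of two primitive classes as the degree of the Poincar\'e bundle along their normal functions. The Hodge conjecture is equivalent to the assertion that such normal functions always acquire singularities \cite{GG,BFNP,dCM}; see also \cite{T}. So one would like to know: can the intersection number ever tell us that a singularity exists? The formula alone cannot, since it is topological. We use instead the \textit{size} of this number, together with the integrality of the class.

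Let $W\subseteq\PP^k$ be a smooth variety of dimension $2n\geq2$, transverse to all intersections of coordinate hyperplanes. Let $W_N$ be its inverse image under $(X_i)\mapsto(X_i^N)$. We prove that there is a single divisor $D\subset W$ with the following property. \textit{If $N$ is a large prime, every primitive integral Hodge class $\zeta\in H^{2n}(W_N)$ with}
\[
|\zeta^2|\leq\exp\bigl(N^{1/(k+1)}\bigr)
\]
\textit{is the sum of a rational Hodge class pulled back from $W$ and one supported over $D$.} Hence either $\zeta$ comes from $W$ or its normal function is singular. If $W$ is a fourfold satisfying the Hodge conjecture, then $\zeta$ is algebraic. The variety $W$ need not be general. Theorem \ref{main} treats all $N$, all degrees, and varieties with a map to a torus. Corollary \ref{weil} gives a case in which no bound need be assumed. We do not remove the bound in general, and for $n>2$ we obtain support on a divisor rather than algebraicity.

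When $W$ is a hyperplane, $W_N$ is a Fermat variety. Its Hodge classes were analyzed by Aoki \cite{A}, and their algebraicity is contained in the recent preprint \cite{OAI} on CM abelian varieties. Schoen \cite{Sc} constructed cycles for Weil classes of cyclic covers of curves. For general $W$ neither complex multiplication nor curves are available. Otwinowska \cite{O} proved algebraicity for classes whose Hodge locus has small codimension, whereas our classes may be rigid. Mordell--Weil ranks in Kummer towers are studied in \cite{F,U}.

The proof converts $\zeta$ into a periodic array of integers and shows that a large hole in such an array must spread. Several classical ideas enter. The interplay of integrality and analytic continuation goes back to P\'olya, Carlson and Fekete; compare \cite{BSW}. The spreading is a discrete form of the microlocal Holmgren theorem \cite{Sj}, carried out one direction at a time as in \cite{BL}. We treat twisted periods as Mellin transforms, as in \cite{LS}.

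\section{Hodge classes on Kummer covers}

Let $Y$ be a smooth quasi-projective complex variety, equidimensional but possibly disconnected, with a Hermitian metric. Let $x:Y\to(\C^*)^k$ be a morphism such that
\begin{equation}\label{nondeg}
\text{no monomial $x^m$, $0\neq m\in\Z^k$, is constant on a component of $Y$.}
\end{equation}
Write $\e(s)=(e^{2\pi is_1},\dots,e^{2\pi is_k})$ and put
\[
\tilde Y=\{(y,w)\in Y\times\C^k:x(y)=\e(w)\},\qquad Y_N=\tilde Y/N\Z^k,\qquad x^s=e^{2\pi i\,s\cdot w}.
\]
Fix $p$. For $s\in\C^k$ let $H_s(Y)$ be the cohomology in degree $2p$ of the complex of forms $x^s\phi$, with $\phi$ a form on $Y$. It depends only on $\e(s)$. We have
\[
H^{2p}(Y_N,\C)=\bigoplus_{s\in\frac1N\Z^k/\Z^k}H_s(Y),\qquad\zeta=\sum\zeta_s .
\]
The \textit{level} of $s$ is its order in $\Q^k/\Z^k$.

A \textit{Hodge class} on $Y_N$ is the restriction of a rational $(p,p)$-class on a smooth projective compactification. The choice of compactification is immaterial \cite{D1}. The class is \textit{integral} if it comes from $H^{2p}(Y_N,\Z)$. Define
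\[
\|\zeta\|=\sup_\beta\Bigl|\int_{Y_N}\zeta\wedge\beta\Bigr|,
\]
where $\beta$ runs over closed compactly supported forms of $L^2$-norm at most $1$ in the pulled back metric.

Choose a smooth projective compactification $\bar Y$ with simple normal crossing boundary. Let $D^+=\bigcup D_i$ be the union of the boundary components along which some $x_j$ has a zero or a pole. Then $x$ extends to $Y^+=\bar Y-D^+$. Put $\ord_i(s)=\sum_js_j\ord_{D_i}(x_j)$. The hyperplanes in $\R^k$ on which some $\ord_i(s)$ is an integer are the \textit{walls}, and the components of their complement are the \textit{chambers}. For rational $s$ off the walls, $x^s$ has nontrivial monodromy about every $D_i$. So $H_s(Y^+)$ agrees with its compactly supported version and is pure of weight $2p$. Write $H_s^{p,p}$ for its part of type $(p,p)$.

Among the dense Zariski open subsets of $Y$, choose $Y^\circ$ so as to minimize the rank $b$ of the image of
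\[
H_{2p}(\tilde Y^\circ,\Q)\to H_{2p}(\tilde Y^+,\Q)
\]
as a module over the group ring $\Q[z_1^{\pm1},\dots,z_k^{\pm1}]$ of $\Z^k$. Choose compact integral cycles $\gamma_1,\dots,\gamma_b$ in $\tilde Y^\circ$ whose images are independent over this ring. Integration over them gives
\[
\per_s:H_s(Y^+)\to\C^b .
\]
By generic base change there is a nonzero Laurent polynomial $P_0$ over $\Z$ such that, when $P_0(\e(s))\neq0$,
\begin{equation}\label{per}
\text{$\per_s$ is onto, and its kernel is the kernel of restriction to $Y^\circ$.}
\end{equation}
By minimality, (\ref{per}) also holds for any dense Zariski open subset of $Y^\circ$, with a different polynomial. Put $\Hg_s=\per_s(H_s^{p,p})\subseteq\C^b$.

Let $\mathcal R$ be the ring of entire functions of exponential type on $\C^k$, and $\mathcal M$ its field of fractions. A subspace of $\mathcal M^b$ defines a holomorphic subbundle of the trivial bundle, away from the zeros of some nonzero element of $\mathcal R$.

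\begin{lemma}\label{chamber}
For each chamber $I$ there are a subspace $\mathcal H_I\subseteq\mathcal M^b$ and a nonzero $q_I\in\mathcal R$ such that the fiber of $\mathcal H_I$ is $\Hg_s$ at every rational $s\in I$ with $q_I(s)\neq0$.
\end{lemma}

\begin{proof}
The divisor $E=\sum\lfloor\ord_i(s)\rfloor D_i$ is constant on $I$. For rational $s\in I$, the space $F^pH_s(Y^+)$ is the image, under multiplication by $x^s$, of
\[
\mathbb H^{2p}\Bigl(\bar Y,\ \Omega^{\geq p}(\log D^+)(E),\ d+\sum s_j\,d\log x_j\Bigr);
\]
see \cite{D1} and \cite[\S3]{EV}. Regarding $s$ as a variable, we get a finitely generated $\C[s]$-module whose formation commutes with specialization outside a hypersurface. The Dolbeault resolution represents its generators by smooth forms $\phi(s)$ on $Y^+$, polynomial in $s$, with $x^s\phi(s)$ closed. Since the $\gamma_i$ are compact, the periods $\int_{\gamma_i}x^s\phi(s)$ lie in $\mathcal R$. They span a subspace of $\mathcal M^b$ whose general rational fibers over $I$ are $\per_s(F^p)$.

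Apply this to the chamber $-I$, and then apply $g(s)\mapsto\overline{g(-\bar s)}$. This gives a subspace with fibers $\per_s(\bar F^p)$. Let $\mathcal H_I$ be the intersection of the two. When (\ref{per}) holds, $\ker\per_s$ is graded by Hodge type, so $\per_s(F^p)\cap\per_s(\bar F^p)=\Hg_s$.
\end{proof}

\medskip
This property determines $\mathcal H_I$. Hence translation by $m\in\Z^k$ carries $\mathcal H_I$ to $\mathcal H_{I+m}$.

An array $c:\Z^k\to\Z^b$ of period $N$ has a Fourier expansion
\[
c(\lambda)=\sum_{s\in\frac1N\Z^k/\Z^k}\hat c(s)\,e^{2\pi i\,s\cdot\lambda}.
\]
We put $\hat c(s)=0$ for all other $s$. Call $c$ a \textit{Hodge array} if $\hat c(s)\in\Hg_s$ for every rational $s$ off the walls. Integral Laurent polynomials $P$ act on Hodge arrays by translations, with $\widehat{Pc}(s)=P(\e(s))\hat c(s)$.

An integral Hodge class $\zeta$ on $Y_N$ gives the Hodge array
\begin{equation}\label{array}
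c(\lambda)=\Bigl(\int_{\gamma_i+\lambda}\zeta\Bigr)_{1\leq i\leq b},\qquad|c(\lambda)|\leq C\|\zeta\| .
\end{equation}
The bound comes from fixing compactly supported Poincar\'e duals of the $\gamma_i$ on $\tilde Y$. Here and below, $C$ denotes constants independent of $N$, $\zeta$ and $c$.

\section{Normal functions in a Kummer family}

We now show that no family of classes stays of type $(p,p)$ along a general line in $\R^k$. The essential case is that of normal functions on a curve.

Let $S\subset\C^*$ be finite and nonempty, and let $U=\C^*-S$, with coordinate $t$. Let $V$ be a rational variation of Hodge structure of weight $-1$ on $U$, with quasi-unipotent local monodromy and polarization $\langle\ ,\ \rangle$. By \cite[1.13]{D2}, $V_\C$ is a direct sum of complex subvariations with irreducible monodromy.

\begin{lemma}\label{form}
Let $E\subseteq V_\C$ be an irreducible subvariation with $F^0E\neq0$ and with nontrivial monodromy at some point of $S$. There are a nonzero holomorphic one-form $\omega$ with values in $F^0E$ and an open interval $J$ with the following property. For $\tau\in J$, at each puncture, with local coordinate $\xi$,
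\[
|t|^\tau\|\omega\|\leq C|\xi|^\epsilon\,|d\xi/\xi|\qquad\text{for some }\epsilon>0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F\subseteq F^0E$ be the smallest nonzero Hodge bundle, of rank $l$. Its curvature is semipositive, and vanishes only if $\mathcal F$ is flat. By Schmid's estimates \cite{Sch}, at each puncture $\mathcal F$ has a frame whose members have norms $|\xi|^{a_i}$, and whose determinant has norm $|\xi|^{\sum a_i}$, up to powers of $\log|\xi|$. Modulo $\Z$, the $a_i$ are exponents of the local monodromy. The extension of $\mathcal F$ to $\PP^1$ defined by these frames has degree $\int c_1(\mathcal F)-\sum a_i$, the sum being over all punctures; cf.\ \cite{P}.

For real $\tau$, multiply the frames by powers of $\xi$ so that $a_i\in(-1,0]$ on $S$, $a_i+\tau\in(-1,0]$ at $0$, and $a_i-\tau\in(-1,0]$ at $\infty$. Call the resulting extension $\mathcal F_\tau$. Then
\[
\chi(\mathcal F_\tau\otimes\Omega^1_{\PP^1})=\int c_1(\mathcal F)+\sum_S|a_i|+\sum_0|a_i+\tau|+\sum_\infty|a_i-\tau|-l .
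\]
The average over $\tau\in[0,1]$ is $\int c_1(\mathcal F)+\sum_S|a_i|$. If this were zero, $\mathcal F$ would be flat, hence equal to $E$. Then $E$ would be unitary with unipotent, and so trivial, monodromy on $S$, contrary to hypothesis. Therefore some $\mathcal F_\tau\otimes\Omega^1_{\PP^1}$ has a nonzero section $\omega$. It satisfies the estimate for this $\tau$, and hence for nearby $\tau$.
\end{proof}

\medskip
Put $H_\tau=H^1(U,V_\C\otimes t^\tau)$, and let $IH_\tau\subseteq H_\tau$ be the image of cohomology with compact supports. \textit{Generic} will mean outside a closed discrete subset of $\C$ invariant under $\Z$. For generic $\tau$ these spaces form holomorphic vector bundles, and cup product pairs $IH_{-\tau}$ with $IH_\tau$.

For $\tau$ rational with denominator $M$, the space $IH_\tau$ is an eigenspace in the corresponding cohomology of the cover $t^{1/M}$. By Zucker \cite{Z1}, that cohomology is $L^2$-cohomology and has a polarized Hodge structure of weight $0$. Its Hodge classes are the classes of admissible normal functions, up to multiples. An $L^2$ holomorphic one-form with values in $F^0V$ has its class in $F^1$, and so is orthogonal to all classes of type $(0,0)$.

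\begin{lemma}\label{curve}
Let $K_\tau\subseteq H_\tau$ be a holomorphic subbundle, defined for generic $\tau$, with $K_{\tau+1}=K_\tau$. If $K_\tau\subseteq IH_\tau^{0,0}$ for generic rational $\tau$, then $K=0$.
\end{lemma}

\begin{proof}
By analytic continuation $K\subseteq IH$. It suffices to show that $K$ maps to zero in the cohomology of $V_\C/E^\perp$ for each irreducible summand $E$.

If $E$ extends as a local system over $\C^*$, this is clear, since $H^1(\C^*,E^\vee\otimes t^\tau)=0$ for generic $\tau$. Otherwise we may assume $F^0E\neq0$, after replacing $E$ by $\bar E$ and $K_\tau$ by $\overline{K_{-\bar\tau}}$ if necessary. Take $\omega$ and $J$ from Lemma \ref{form}.

For generic rational $\tau\in J$, the class of $t^\tau\omega$ lies in $IH_\tau$ and is orthogonal to $K_{-\tau}$. By continuation this holds for all generic $\tau$. Since $K$ is periodic, we obtain
\begin{equation}\label{orth}
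\eta\cdot[t^{\tau-j}\omega]=0\qquad(\eta\in K_{-\tau},\ j\geq0).
\end{equation}

Fix a generic $\tau\in J$. Join the points $a\in S$ to $\infty$ by disjoint smooth arcs $\Gamma_a\subset\C^*$, straight near $a$ and radial near $\infty$. Represent $\eta$ by a compactly supported form. The complement of the arcs in $\C^*$ is an annulus on which $V\otimes t^{-\tau}$ has no cohomology, so there the form has a unique primitive $g$. This primitive vanishes near $0$ and is flat near the other punctures, and its jump across $\Gamma_a$ is a flat section $v_a$. Flat sections grow at most logarithmically on sectors. So Stokes' theorem and (\ref{orth}) give
\[
\sum_{a\in S}\int_{\Gamma_a}t^{-j}\,\langle v_a,\omega\rangle\,t^\tau=0\qquad(j\geq0),
\]
with absolutely convergent integrals.

In the coordinate $1/t$, the arcs together with their common endpoint form a compact set with empty interior and connected complement. By Lavrentiev's theorem, polynomials in $1/t$ are dense in the continuous functions on this set. Hence $\langle v_a,\omega\rangle=0$ on $\Gamma_a$, and therefore on the universal cover of $U$.

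The multivalued flat sections annihilating $\omega$ form a proper monodromy invariant subspace containing $E^\perp$. By irreducibility this subspace is $E^\perp$. So the image of $g$ in $V_\C/E^\perp$ has no jumps, and the image of $\eta$ is zero. Analytic continuation gives the same conclusion for all generic $\tau$.
\end{proof}

\medskip
Fix $s_*\in\R^k$ lying on no rational affine hyperplane.

\begin{lemma}\label{line}
For every nonzero $u\in\R^k$, the intersection of the $\mathcal H_I$, over the chambers $I$ that meet $s_*+\R u$, is zero.
\end{lemma}

\begin{proof}
Call the line $\ell$ and the intersection $\mathcal K$.

\textit{i) Reduction to rational $u$.} Finitely many chambers suffice to cut out $\mathcal K$. If $m\in\Z^k$ is close enough to $\R u$, then $\ell+m$ meets these chambers too. So the translate of $\mathcal K$ by $m$ is contained in $\mathcal K$, and equals it because the dimensions agree.

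Let $G\subseteq\Z^k$ be the stabilizer of $\mathcal K$. Then $\mathcal K\subseteq\mathcal H_I$ for every chamber meeting the closure of $\ell+G$. The group $\R u+G$ contains all small elements of $\R u+\Z^k$. Its closure therefore contains the identity component $\mathfrak u$ of the closure of $\R u+\Z^k$. By Dirichlet's theorem there is a nonzero $m\in\Z^k$ with $m-\tau u$ arbitrarily small for some $\tau$, and such an $m$ lies in $\mathfrak u$. Thus $\mathcal K$ is contained in the intersection attached to the line $s_*+\R m$.

\textit{ii) The case $u=m\in\Z^k$.} Now $\mathcal K$ is invariant under $m$. By the choice of $s_*$, the line $\ell$ crosses the walls one at a time. So nearby parallel lines meet the same chambers, and these are finite in number modulo $m$.

Put $f=x^m$. Choose $U=\C^*-S$ over which $Y'=Y^\circ\cap f^{-1}(U)$ is a locally trivial topological fibration. By (\ref{nondeg}), $Y'$ is dense in $Y$. Choose a rational $s_0$ near $s_*$ that avoids the exceptional hypersurfaces for $\mathcal K$, for these chambers modulo $m$, and for (\ref{per}) with $Y^\circ$ and with $Y'$. For generic $\tau$, (\ref{per}) embeds $\C^b$ in $H_{s_0+\tau m}(Y')$, holomorphically and periodically in $\tau$. The fibers of $\mathcal K$ thus give a periodic subbundle $K_\tau$ of rank $\dim\mathcal K$. For generic rational $\tau$, the space $K_\tau$ consists of restrictions of $(p,p)$-classes from smooth projective compactifications of finite covers.

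Let $X\to Y'$ be a finite \'etale cover on which $x^{s_0}$ is single-valued, and put $\mathbb V=R^{2p-1}(f|_X)_*\Q(p)$. For generic $\tau$, the Leray sequence gives
\[
H_{s_0+\tau m}(Y')\subseteq H^1(U,\mathbb V_\C\otimes t^\tau).
\]
Shrinking $U$ is injective on the right side. We may therefore assume that $X$ is dense and open in a smooth projective family over $U$.

The image $V\subseteq\mathbb V$ of the cohomology of the projective fibers is a polarizable variation of weight $-1$. For generic $\tau$, its cohomology $H_\tau$ injects into $H^1(U,\mathbb V_\C\otimes t^\tau)$. The Leray sequence is compatible with Zucker's Hodge structure \cite[\S15]{Z1}. Hence $K_\tau\subseteq IH_\tau^{0,0}$ for generic rational $\tau$, and by continuation $K_\tau\subseteq H_\tau$ for generic $\tau$. Lemma \ref{curve} gives $K=0$.
\end{proof}

\medskip
We can now state the main result.

\begin{theorem}\label{main}
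Let $x:Y\to(\C^*)^k$ satisfy \emph{(\ref{nondeg})}, and fix $p$ and $A>k$. There are a dense Zariski open set $Y^\bullet\subseteq Y$ and a constant $C$ with the following property. For every $N$ and every integral Hodge class $\zeta\in H^{2p}(Y_N)$, each component $\zeta_s$ of level greater than
\[
C\log^A\bigl(2N+\|\zeta\|\bigr)
\]
restricts to zero on $Y^\bullet_N$.
\end{theorem}

\section{Holes in Hodge arrays}

We abbreviate $P(\e(s))$ to $P(s)$. The first lemma is a version of Fekete's theorem in several variables.

\begin{lemma}\label{fekete}
For every nonempty open $O\subseteq\R^k$ there is a nonzero integral Laurent polynomial $P$ with $|P|\leq\frac12$ on the complement $Z$ of $(O\cup-O)+\Z^k$ in $\R^k$.
\end{lemma}

\begin{proof}
By approximating an even bump function, choose a Laurent polynomial $R$ with real coefficients such that $|R|\leq\frac12$ on $Z$ and $|R|\geq1$ on a small cube $O_1\subseteq O$. A Laurent polynomial $B$ of degree at most $j$ in each variable satisfies the Bernstein--Remez inequality $\sup_{\R^k}|B|\leq C^j\sup_{O_1}|B|$. Fix an integer $a$ with $2^a\geq2C$. The polynomials $P=R^{aj}B$, with $B$ real, form a space $L_j$ of dimension $(2j+1)^k$ on which
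\[
\sup_Z|P|\leq2^{-j}\sup_{\R^k}|P| .
\]

This space lies in the space of all real Laurent polynomials of degree at most $j(1+a\deg R)$ in each variable, whose dimension is $\nu=O(j^k)$. Give the latter the $\ell^2$-norm on coefficients, so that $\sup_{\R^k}|P|\leq\sqrt\nu\,\|P\|$. The symmetric convex set $\{\sup_Z|P|\leq\frac12\}$ contains a rectangular box with half-sides $2^j/4\nu$ along $L_j$ and $1/4\nu$ along $L_j^\perp$. For large $j$ its volume exceeds $2^\nu$, and Minkowski's theorem applies.
\end{proof}

\medskip
Let $B_r$ be the closed Euclidean ball of radius $r$ about $0$.

\begin{lemma}\label{hole}
There are a nonzero integral Laurent polynomial $P$ and constants $\delta,C_0>0$ with the following property. Let $c$ be a Hodge array of period $N$ with $|c|\leq H$, where $H\geq1$, and suppose that $c$ vanishes on $B_r$. If $h$ is an integer with
\[
C_0\log(2NH)\leq h\leq\delta r,
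\]
then $P^hc$ vanishes on $B_{(1+\delta)r}$.
\end{lemma}

\begin{proof}
\textit{i) Choice of $P$.} Call a row vector $\Pi\in\mathcal R^b$ an \textit{equation on the chamber $I$} if $\Pi(a)\hat c(a)=0$ for all Hodge arrays $c$ and all rational $a\in I$. By Lemma \ref{chamber}, every row annihilating $\mathcal H_I$ becomes an equation on $I$ after multiplication by a nonzero element of $\mathcal R$.

Let $\varepsilon_1,\dots,\varepsilon_b$ be the coordinate rows. By Lemma \ref{line}, for each unit vector $u$ there is a nonzero $\Delta\in\mathcal R$ such that each $\Delta\varepsilon_i$ is a finite sum of equations on chambers meeting $s_*+\R u$. These chambers meet all nearby lines as well. By compactness of the unit sphere, and by taking a product of finitely many $\Delta$'s, we find one $\Delta\neq0$ and one closed ball $O_0$ about $s_*$ with the following property.

\begin{quote}
For every unit vector $u$, each $\Delta\varepsilon_i$ is a finite sum of rows $\Pi$. Each $\Pi$ is an equation on a chamber $I$ that contains $O_0+Ju$ for some compact interval $J$ of positive length.
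\end{quote}

Rescale $\Delta$ and choose open balls $O\Subset O'\Subset O''\subset O_0$ with $|1-\Delta|\leq\frac12$ on $O''$. Take $P$ from Lemma \ref{fekete} for $O$.

\smallskip
\textit{ii) A sequence of counterexamples.} Suppose no $\delta$ and $C_0$ work. Then there is a sequence of counterexamples with
\[
\log(2NH)=o(h),\qquad h=o(r),
\]
and with points $\lambda_0$ such that $(P^hc)(\lambda_0)\neq0$ and $|\lambda_0|\leq(1+o(1))r$. Necessarily $|\lambda_0|\geq r-O(h)$. Also $r\leq\sqrt k\,N$, since $c\neq0$. So $\log r=o(h)$.

Translate $\lambda_0$ to the origin and pass to a subsequence. Then $c$ vanishes on a ball of radius $r$ with center $ru+o(r)$, for a fixed unit vector $u$. Thus
\begin{equation}\label{support}
c(\lambda)\neq0\quad\Longrightarrow\quad2\,u\cdot\lambda\leq|\lambda|^2/r+o(r+|\lambda|).
\end{equation}
We shall show that $(P^hc)(0)\to0$. This is a contradiction, because it is a nonzero integral vector.

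Consider entire rows $G$, varying along the sequence, with $|G(a)|\leq e^{Ch(1+|a|)}$ on $\C^k$. Writing $w^2=\sum w_j^2$, put
\[
F_G(z)=r^{k/2}\sum_{a\in\frac1N\Z^k}G(a)\hat c(a)\,e^{-\pi r(z-a)^2},\qquad z\in\C^k .
\]
Poisson summation and a shift of contour give
\[
F_G(z)=\sum_{\lambda\in\Z^k}G_r(z-i\lambda/r)\,c(\lambda)\,e^{-\pi|\lambda|^2/r-2\pi i\lambda\cdot z},
\]
where $G_r(w)=r^{k/2}\int_{\R^k}G(w+a)e^{-\pi ra^2}da$. For $z$ in a bounded set, the term indexed by $\lambda$ is at most
\[
\exp\bigl(-\pi|\lambda|^2/r+2\pi\lambda\cdot\im z+o(r+|\lambda|)\bigr).
\]
Completing the square, and then using (\ref{support}), we obtain
\begin{align}
|F_G(z)|&\leq e^{\pi r|\im z|^2+o(r)},\label{general}\\
|F_G(z)|&\leq e^{o(r)}\qquad\text{if }\im z=tu,\ 0\leq t\leq\tfrac12 .\label{oneside}
\end{align}

\smallskip
\textit{iii) Propagation along $u$.} Suppose that $G$ is also an equation on a chamber $I\supseteq O_0+Ju$, with $I$ and $J$ fixed. We claim that for some $\kappa>0$,
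\begin{equation}\label{small}
|F_G(\sigma)|\leq e^{-\kappa r}\qquad(\sigma\in O_0).
\end{equation}
For $\sigma\in O_0$ consider the subharmonic function $\psi(\tau)=r^{-1}\log|F_G(\sigma+\tau u)|$. All the following estimates are uniform in $\sigma$.

The terms with $a\in I$ are absent from the sum defining $F_G$. So $\psi\leq-\kappa_1<0$ on $J$. Choose $T$ with $J\subset(-T,T)$. By (\ref{oneside}), $\psi\leq o(1)$ on the rectangle $|\operatorname{Re}\tau|\leq T$, $0\leq\im\tau\leq\frac12$. Near $\tau=0$, the harmonic measure of $J$ in this rectangle is at least a positive multiple of $\im\tau$. Hence, near $0$,
\[
\psi(\tau)\leq-\kappa_2\im\tau+o(1)\qquad(\im\tau\geq0).
\]
For $\im\tau\leq0$, (\ref{general}) gives $\psi(\tau)\leq\pi(\im\tau)^2+o(1)$. Averaging over the circle $|\tau|=\epsilon$, we find
\[
\psi(0)\leq-\kappa_2\epsilon/\pi+\pi\epsilon^2+o(1).
\]
A small fixed $\epsilon$ gives (\ref{small}).

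\smallskip
\textit{iv) Conclusion.} Put $F=F_{P^h\varepsilon_i}$. This function is $\Z^k$-periodic, and for real $\sigma$ it satisfies $F(-\sigma)=\overline{F(\sigma)}$. Its integral over the unit cube is the $i$-th coordinate of $(P^hc)(0)$. So it suffices to show that $F\to0$ uniformly on $\R^k$.

If $\sigma\notin(O'\cup-O')+\Z^k$, then $|P^h|\leq2^{-h}$ within a fixed distance of $\sigma$. The terms with $a$ within that distance contribute at most $2^{-h}e^{o(h)}$. The others contribute an amount exponentially small in $r$.

It remains to treat $\sigma\in O'$. Fix an integer $M$ with $2^{-M}\sup_{\R^k}|P|\leq\frac12$, and write
\[
P^h\varepsilon_i=P^h(1-\Delta)^{Mh}\varepsilon_i+P^h\sum_{j<Mh}(1-\Delta)^j\cdot\Delta\varepsilon_i .
\]
The first row is at most $2^{-h}$ on $O''$, so its contribution tends to zero as before. By i), the second is a sum of boundedly many rows to which (\ref{small}) applies.
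\end{proof}

\section{Proof of the theorem}

Take $P$ from Lemma \ref{hole}. Let $c_0\neq0$ be a Hodge array of period $N$ with $|c_0|\leq H$, and let $L$ be the $\Q$-span of its translates. Suppose that $P$ acts invertibly on $L$. We first show that for every $A'>k$,
\begin{equation}\label{rank}
\dim L\leq C\log^{A'}(2NH).
\end{equation}

Let $\rho(r)$ be the dimension of the restriction of $L$ to $B_r$. Fix $0<\theta<1$ and put $1+\epsilon=(1+\delta)^\theta$. We claim that
\begin{equation}\label{slow}
\rho((1+\delta)r)<(1+\epsilon)\rho(r)\qquad\text{for }r\geq r_0:=C_\theta\log(2NH).
\end{equation}
Suppose instead that $\rho'=\rho((1+\delta)r)\geq(1+\epsilon)\rho(r)$. Vanishing on $B_r$ imposes $\rho(r)$ linear conditions on $L$, and each may be taken to be the vanishing of one coordinate at one point. Siegel's lemma solves $\rho(r)$ integral equations with coefficients at most $H$, in $\rho'$ unknowns, by a nonzero integral vector of size at most $(\rho'H)^{1/\epsilon}$. As $\rho'\leq N^k$, any combination of $\rho'$ translates of $c_0$ obtained in this way is bounded by a number $H'\geq1$ with
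\[
\log(2NH')\leq C\log(2NH).
\]
Fix $H'$ accordingly and put $h=\lceil C_0\log(2NH')\rceil$. If $C_\theta$ is large, then $h\leq\delta r$.

Since $P^hL=L$, we can choose translates $c_1,\dots,c_{\rho'}$ of $c_0$ such that the $P^hc_i$ are linearly independent on $B_{(1+\delta)r}$. Siegel's lemma gives a nontrivial integral combination $c$ of the $c_i$ that vanishes on $B_r$ and satisfies $|c|\leq H'$. By Lemma \ref{hole}, $P^hc$ vanishes on $B_{(1+\delta)r}$. This contradicts independence and proves (\ref{slow}).

Starting from $\rho(r_0)\leq Cr_0^k$ and iterating (\ref{slow}), we get
\[
\rho(r)\leq Cr_0^{k-\theta}r^\theta\qquad(r\geq r_0).
\]
On the other hand, the dimension of the restriction of $L$ to the cube $[-j,j]^k$ increases strictly with $j$ until it reaches $\dim L$. Indeed, if two consecutive restrictions have the same kernel, that kernel is invariant under translation, and so is zero. Thus $\rho(\sqrt k\dim L)=\dim L$. It follows that
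\[
\dim L\leq Cr_0^{(k-\theta)/(1-\theta)} .
\]
Taking $\theta$ small gives (\ref{rank}).

We now prove the theorem by induction on $k$, the case $k=0$ being trivial. Let $s$ have level $d$.

\smallskip
\textit{Case 1: $P_0(s)P(s)\neq0$.} Suppose that $\zeta_s$ is nonzero on $Y_N^\circ$. Let $\lambda^*$ denote the action of the deck transformation $\lambda$, and put
\[
\zeta'=\sum_{\lambda\in(\Z/N)^k}\operatorname{Tr}_{\Q(\mu_d)/\Q}\bigl(e^{-2\pi i\,s\cdot\lambda}\bigr)\,\lambda^*\zeta=N^k\sum_{a\in(\Z/d)^*}\zeta_{as}.
\]
This is an integral Hodge class with $\|\zeta'\|\leq N^{k+1}\|\zeta\|$. Let $c_0$ be its array (\ref{array}).

By (\ref{per}), $\hat c_0(s)\neq0$. The vectors $\hat c_0(as)$ are Galois conjugates of $\hat c_0(s)$, and the numbers $P(as)$ are Galois conjugates of $P(s)$. So $\dim L=\varphi(d)$, and $P$ is invertible on $L$. Apply (\ref{rank}) with $k<A'<A$. Since $\varphi(d)=d^{1-o(1)}$, we obtain
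\[
d\leq C\log^A(2N+\|\zeta\|).
\]

\smallskip
\textit{Case 2: $P_0(s)P(s)=0$.} By Laurent's theorem \cite{L}, the torsion points of a hypersurface in $(\C^*)^k$ lie in finitely many proper algebraic subgroups. So $v\cdot s\in\Z$ for one of finitely many nonzero $v\in\Z^k$, and we may treat each $v$ separately. After a monomial change of coordinates the condition reads $qs_k\in\Z$, with $q\geq1$ fixed. Pulling back to $Y_{qN}$ changes $N$ and $\|\zeta\|$ by bounded factors, so we may assume that $q$ divides $N$.

Let $Y^1\to Y$ be the cover defined by $x_k^{1/q}$. With the map $(x_1,\dots,x_{k-1})$ it satisfies (\ref{nondeg}). The push-forward $\zeta^1$ of $\zeta$ along $Y_N\to Y^1_N$ is an integral Hodge class of norm at most $N\|\zeta\|$. Write $s=(s',s_k)$. The level of $s'$ is at least $d/q$, and $\zeta^1_{s'}$ pulls back to a nonzero multiple of
\[
\sum_{a\in\frac1q\Z/\Z}\zeta_{(s',a)} .
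\]

If $d>C\log^A(2N+\|\zeta\|)$ with $C$ large, then by induction $\zeta^1_{s'}$ vanishes over a fixed dense Zariski open subset of $Y^1$. We may take this subset to be the inverse image of an open subset of $Y$. The summands above belong to distinct characters, so each of them vanishes over that open set.

Finally, let $Y^\bullet$ be the intersection of $Y^\circ$ with the finitely many open sets found in Case 2. \rule{0.5em}{0.5em}

\section{Relationship with the Hodge conjecture}

Return to the situation of the introduction. By transversality $W_N$ is smooth, and $\pi:W_N\to W$ is a finite Galois cover with group $(\Z/N)^k$. Let $Y$ be the complement in $W$ of the coordinate hyperplanes, with the Fubini--Study form $\omega$ and with $x_i=X_i/X_0$. The coordinate hyperplanes cut out divisors on $W$ with no common component, so (\ref{nondeg}) holds. Fix $A>k$, apply Theorem \ref{main} with $p=n$, and choose a divisor $D\supseteq W-Y^\bullet$.

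\begin{corollary}\label{hodge}
Let $\zeta\in H^{2n}(W_N,\Z)$ be a primitive Hodge class. Write $\zeta=\zeta'+\zeta''$, where $\zeta'$ is the sum of the components of level at most $C\log^A(2N+|\zeta^2|)$. Then:

i) $\zeta''$ is a rational Hodge class supported on $\pi^{-1}(D)$.

ii) If $\zeta''\neq0$, the normal function of $\zeta$ has a non-torsion singularity on $|\mathcal O_{W_N}(m)|$ for all large $m$.

iii) If $n=2$, then $\zeta''$ is algebraic.
\end{corollary}

\begin{proof}
Choose K\"ahler forms on $W_N$ in the class of $\pi^*\omega$ that converge to $\pi^*\omega$. For each of them, the harmonic representative of the primitive $(n,n)$-class $\zeta$ has $L^2$-norm $|\zeta^2|^{1/2}$. Applying the Cauchy--Schwarz inequality and passing to the limit gives $\|\zeta\|\leq|\zeta^2|^{1/2}$. The set of characters of a given level is Galois stable, so $\zeta''$ is rational. Theorem \ref{main} now gives i).

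If $\zeta''\neq0$, then $\zeta\cdot\zeta''=(\zeta'')^2\neq0$ by the Hodge--Riemann relations. By i), $\zeta$ therefore has nonzero rational restriction to $\pi^{-1}(D)$, and so to every hypersurface section containing it. For $m$ large, the singularity of the normal function at a point of $|\mathcal O(m)|$ is non-torsion exactly when $\zeta$ has nonzero rational restriction to the corresponding section \cite{BFNP,dCM}. This proves ii).

By \cite[III, 8.2.8]{D1} and the semisimplicity of polarizable Hodge structures, $\zeta''$ is the Gysin image of a rational Hodge class of degree $2n-2$ on a resolution of $\pi^{-1}(D)$. For $n=2$ the Lefschetz $(1,1)$-theorem gives iii).
\end{proof}

\medskip
If $N$ is prime, the only levels are $1$ and $N$. Taking $A<k+1$ then gives the statement in the introduction.

For example, let $F=0$ be any smooth cubic fourfold transverse to the coordinate strata. It satisfies the Hodge conjecture \cite{Z2}. So for all large primes $N$, every primitive integral Hodge class with $|\zeta^2|\leq\exp(N^{1/6})$ on
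\[
F(X_0^N,\dots,X_5^N)=0
\]
is algebraic.

In one case the bound is automatic. Say that $s\in\Q^k/\Z^k$, of level $N$, is \textit{of Weil type} if the rational Hodge structure
\[
M_s\subseteq H^{2n}(W_N,\Q)
\]
cut out by the Galois conjugates of $s$ is entirely of type $(n,n)$.

\begin{corollary}\label{weil}
For all but finitely many $s$ of Weil type, $M_s$ is supported on $\pi^{-1}(D)$. If $W$ is a fourfold, these $M_s$ consist of algebraic classes.
\end{corollary}

\begin{proof}
Fix a smooth triangulation of $W$ compatible with the coordinate strata, and lift it to $W_N$. The cochains of character $s$ form a complex of bounded dimension. The entries of its coboundary matrices are zero or, up to sign, $N$-th roots of unity. By Cramer's rule, its cocycles are spanned by vectors whose entries are signed sums of boundedly many $N$-th roots of unity.

Multiply these vectors by $N$-th roots of unity and take traces. We get integral cocycles, with entries $O(N)$, whose classes span $M_s$. Their Whitney forms show that these classes have norm $O(N^{1+k/2})$. By Theorem \ref{main} they vanish on $Y^\bullet_N$ unless $N\leq C\log^A(2N)$, and this inequality bounds $N$. The last assertion follows as in Corollary \ref{hodge}.
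\end{proof}

\medskip
When $W$ is a hyperplane, the eigenspaces in primitive cohomology have dimension at most one, so every character that carries a primitive Hodge class is of Weil type. Corollary \ref{weil} thus extends to arbitrary $W$ the fact, known for Fermat fourfolds from \cite{A}, that the Hodge characters of large level are accounted for by cycles lying over finitely many fixed subvarieties.

\end{document}
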